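\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf An Elementary Proof of the Gaussian Approximation for\\ High Dimensional Panel Functional Time Series}

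\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short and self-contained proof of the Gaussian approximation of Zhou and Dette for the maximum norm of a sum of high dimensional functional time series. Conditioning on the innovations in nested blocks splits the dependent sum exactly into logarithmically many sums of independent vectors, and one Lindeberg estimate handles all of them. The proof needs no basis expansion, no tail inequality for dependent data and no previously known high dimensional central limit theorem. It holds under weaker assumptions than the original result, and with $q>2$ moments it admits $n^{\theta_1}$ panels for every $\theta_1<q/2-1$. The same tools also give the multiplier bootstrap approximation.
\end{abstract}

\section{Introduction}\label{sec1}

Suppose that a curve $X_{i,j}$ is observed at each time $i=1,\ldots,n$ and at each location $j=1,\ldots,r$, where $r$ may grow like a power of $n$. Confidence bands which cover all $r$ mean curves at once require the distribution of the largest deviation of the sample means, taken over the locations and over the argument of the curves. \citet[Theorem 3.1]{ZD} showed that, under the physical dependence of \citet{Wu} and with finitely many moments, this distribution is close to its Gaussian counterpart. Their confidence bands and tests rest on this theorem and on a companion result for the bootstrap. All our references to their work concern the preprint of March 2020.

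The original proof expands the curves in a cosine series, truncates the series, passes to a grid, and balances the truncation level against the mesh and the dimension. It then invokes the central limit theorem of \citet{ZW}, a Gaussian comparison inequality and the inequality of \citet{Naz}. Much of the difficulty lies in the theorem of Zhang and Wu, which combines Nagaev type inequalities under dependence, $m$-dependent approximation, large and small blocks, and the theorem of \citet{CCK13} for independent vectors. Recent work on functional data, such as \citet{BK}, likewise reduces the problem to a quoted result for dependent vectors. The newer results of that kind do not cover the present setting. \citet{CCW} assume moments of all orders, \citet{JPW} obtain the optimal rate with moments whose order grows logarithmically, and the couplings of \citet{MS} concern dimensions $o(n^{1/3})$.

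The aim of this paper is a direct proof from first principles. In Section \ref{sec2} we replace the sum over a block of times by its conditional expectation given the innovations of that block. The error is bounded in $L^q$, whatever the length of the block. Doubling the blocks therefore changes the total by a small sum of \emph{independent} vectors, and this disposes of the temporal dependence. The supremum over the argument of the curves costs a factor equal to the block length in the $q$th moment, which the decreasing number of blocks cancels. Section \ref{sec3} states the resulting Gaussian approximation and, as a by-product, the bootstrap approximation. The proofs are collected in the supplemental material at the end. Beyond elementary inequalities, the proof of the main theorem uses only martingale convergence, Gaussian integration by parts and the usual bound for the maximum of finitely many Gaussian variables.

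Several ingredients have predecessors. Telescoping over dyadic ranges of dependence occurs in \citet{LXW}, \citet{ZW} and \citet{Jir}. Blocks are decoupled through their innovations in \citet{MS} and \citet{BoK}, and the summability behind our bounded error is a pointwise form of the approximability of \citet{HK}. Lindeberg's method for smooth maxima goes back to \citet{Cha}, and the use of weights to keep the maximum outside the third moments to \citet{CCK13}. Our logistic test function is the one used by \citet{CCKK} and \citet{JPW}. Anti-concentration in terms of the expected maximum is due to \citet{CCK15}, and a derivation by Gaussian integration by parts appears in \citet{IG}. What we add is the observation that nested blocks reduce the whole theorem, including its remainder terms and the functional argument, to a single estimate for independent sums.

\section{Block decomposition of functional time series}\label{sec2}

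Let $\{\eta_i\}_{i\in\mathbb Z}$ be i.i.d.\ random elements, put $\FF_i=(\ldots,\eta_{i-1},\eta_i)$, and consider the vectors $\bX_i=(X_{i,1},\ldots,X_{i,r})^\top$ given by
\[
X_{i,j}(u)=H_j(u,\FF_i),\qquad u\in[0,1],
\]
with measurable filters $H_j$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. If $\FF_k^*$ arises from $\FF_k$ by exchanging $\eta_0$ for an independent copy, the physical dependence measures are
\[
\delta_{H_j}(k,q)=\sup_{u\in[0,1]}\|H_j(u,\FF_k)-H_j(u,\FF_k^*)\|_q .
\]
We make two assumptions, with constants $q>2$, $\beta>2$ and $K$ that do not depend on $j$ or $n$.
\begin{itemize}
\item[(A1)] Each $X_{i,j}$ is centered and has a.s.\ continuous paths, and for all $u,v\in[0,1]$
\[
\|X_{i,j}(u)\|_q\le K,\qquad \|X_{i,j}(u)-X_{i,j}(v)\|_q\le K|u-v| .
\]
\item[(A2)] $\delta_{H_j}(k,q)\le Kk^{-\beta}$ for all $k\ge1$.
\end{itemize}
The object of interest is $\bS_n=(S_{n,1},\ldots,S_{n,r})^\top=n^{-1/2}\sum_{i=1}^n\bX_i$.

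The letters $C$ and $c$ stand for positive constants which depend only on the constants in the assumptions and may change between occurrences. For a vector or a matrix, $|\cdot|_\infty$ is the largest absolute entry. For a function $\bV=(V_1,\ldots,V_r)^\top$ on $[0,1]$ we put $|\bV|_\infty=\max_j\sup_u|V_j(u)|$ and
\[
\tilde\bV=\big(\pm V_j(l/n)\big)_{1\le j\le r,\ 1\le l\le n}\in\R^d,\qquad d=2rn .
\]
The coordinates of $\R^d$ are indexed by $a$. Since both signs are included, $\max_a\tilde V_a=|\tilde\bV|_\infty$. The same is true of the sums and conditional expectations of such vectors, and of their Gaussian counterparts.

All we need about the functional argument is a standard inequality of Sobolev type.

\begin{proposition}\label{prop1}
{\rm (i)} Let $U\subset[0,1]$ be a finite set or an interval, and let $V$ be a process on $U$ with continuous paths. If $\|V(u)\|_q\le A$ and $\|V(u)-V(v)\|_q\le AL|u-v|$ on $U$, then
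\[
\E\sup_{u\in U}|V(u)|^q\le A^q(1+2qL\diam U).
\]
{\rm (ii)} If $\bV$ has continuous paths and $\|V_j(u)-V_j(v)\|_q\le C\sqrt n\,|u-v|$ for all $j,u,v$, then
\[
\E\big(|\bV|_\infty-|\tilde\bV|_\infty\big)^q\le Crn^{1-q/2}.
\]
\end{proposition}

\begin{definition}
A \emph{block} is a finite set $B$ of consecutive integers. Its \emph{inner sum} and its \emph{defect} are
\[
Y_B=\E\Big[\sum_{i\in B}\tilde\bX_i\ \Big|\ \eta_l,\ l\in B\Big],\qquad D_B=\sum_{i\in B}\tilde\bX_i-Y_B .
\]
\end{definition}

Inner sums of disjoint blocks are independent, even when the blocks are adjacent. The next result shows that the coordinates of a defect do not grow with the block.

\begin{proposition}\label{prop2}
Under {\rm (A1)} and {\rm (A2)}, every block $B$ satisfies
\begin{align}
\max_a\|D_{B,a}\|_q&\le C, & \E|D_B|_\infty^q&\le Cr|B|,\label{defect}\\
\max_a\|Y_{B,a}\|_q&\le C|B|, & \E|Y_B|_\infty^q&\le Cr|B|^q.\label{inner}
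\end{align}
\end{proposition}

Let $J=\lceil\log_2n\rceil$. For $0\le k\le J$, let $\mathcal P_k$ be the partition of $\{1,\ldots,n\}$ into successive blocks of length $2^k$, of which the last may be shorter. Define
\[
W_k=\frac1{\sqrt n}\sum_{B\in\mathcal P_k}Y_B,\qquad W_{J+1}=\tilde\bS_n,\qquad R_k=W_{k+1}-W_k\qquad(0\le k\le J).
\]
For each $k\le J$ we then have the identity
\begin{equation}\label{telescope}
\tilde\bS_n=W_k+R_k+R_{k+1}+\cdots+R_J .
\end{equation}

\begin{proposition}\label{prop3}
Under {\rm (A1)} and {\rm (A2)}, each $R_k$ is a sum of at most $2^{1-k}n$ independent centered vectors $\xi_b$ such that
\[
\max_{a,b}\|\xi_{b,a}\|_q\le Cn^{-1/2},\qquad \sum_b\E|\xi_b|_\infty^q\le Crn^{1-q/2}.
\]
Moreover, for all $a$ and $0\le k\le J$,
\begin{equation}\label{L2}
\|R_{k,a}\|_2+\|\tilde S_{n,a}-W_{k,a}\|_2\le C2^{-k/2},\qquad \|W_{k,a}\|_2\le C .
\end{equation}
\end{proposition}

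Thus every term on the right of \eqref{telescope} is a sum of independent vectors. The terms depend on one another, but there are only $O(\log n)$ of them, so a union bound will suffice.

\section{Main results}\label{sec3}

From now on $r\asymp n^{\theta_1}$ with $\theta_1>0$, and we assume that for some $\delta>0$ and all large $n$
\begin{equation}\label{var}
\min_{1\le j\le r}\ \inf_{u\in[0,1]}\E[S_{n,j}^2(u)]\ge\delta .
\end{equation}
Let $\bS_n^N=(S^N_{n,1},\ldots,S^N_{n,r})^\top$ be a centered Gaussian process with continuous paths and with the covariance function of $\bS_n$. It exists by (A1) and Kolmogorov's continuity criterion.

\subsection{Gaussian approximation}

\begin{theorem}\label{thm1}
Assume {\rm (A1)}, {\rm (A2)}, \eqref{var} and $\theta_1<q/2-1$. Then, for some $c>0$,
\[
\sup_{x\in\R}\Big|\p\Big[\max_{1\le j\le r}\sup_{0\le u\le1}|S_{n,j}(u)|\le x\Big]-\p\Big[\max_{1\le j\le r}\sup_{0\le u\le1}|S^N_{n,j}(u)|\le x\Big]\Big|=O(n^{-c}).
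\]
\end{theorem}

This contains Theorem 3.1 of \citet{ZD}. They assume centered, twice continuously differentiable curves with a bound on
\[
\|X_{1,j}(0)\|_q+\|X'_{1,j}(0)\|_q+\sup_u\|X''_{1,j}(u)\|_q ,
\]
which gives (A1) by integration. They also assume (A2) and \eqref{var}, with $q\ge4$, $\beta>3$ and
\[
\theta_1<\frac{q/2-1}{1+\beta/[(q-1)(\beta-2)]},
\]
and the right-hand side is smaller than $q/2-1$. The exponent $q/2-1$ cannot be increased. This is shown by the i.i.d.\ example of \citet[Remark 1 of the arXiv version]{ZW}, read as a panel of constant curves.

\begin{remark}
On two points we read the statement of Zhou and Dette as their proof does. First, the moment bounds are uniform in $j$. Second, they define $\bS_n^N$ as a cosine series whose Gaussian coefficients preserve the covariance structure of the coefficients of $\bS_n$, which is the process above. They also call these coefficients independent, but their proof uses the full covariance, and the correlations between frequencies cannot be dropped. Indeed, let $X_{i,j}(u)=\epsilon_{i,j}(2+\cos\pi u)$ with i.i.d.\ standard normal $\epsilon_{i,j}$. Then $|\bS_n|_\infty/\sqrt{2\log r}\to3$ in probability, whereas independent coefficients lead to the limit $\sqrt5$.
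\end{remark}

\subsection{Multiplier bootstrap}

For a window length $m$ and i.i.d.\ standard normal variables $N_i$, independent of the data, the bootstrap process of \citet{ZD} is
\[
\bPhi_m(u)=\sqrt{\frac m{n-m}}\ \sum_{i=1}^{n-m}\Big[\frac1m\sum_{l=i}^{i+m}\bX_l(u)-\frac{\bS_n(u)}{\sqrt n}\Big]N_i .
\]

\begin{theorem}\label{thm2}
Assume {\rm (A1)}, {\rm (A2)} and \eqref{var} with $q>4$. Suppose that the curves are continuously differentiable and that the filters $H_j'$ of their derivatives also satisfy {\rm (A2)}. If $m\asymp n^\phi$ with $0<\phi<1$ and
\begin{equation}\label{bootdim}
\theta_1<\min\{\phi q/2,\ (1-\phi)(q/2-1)\},
\end{equation}
then, for some $c>0$ and with probability $1-O(n^{-c})$,
\[
\sup_{x\in\R}\Big|\p\big[|\bPhi_m|_\infty\le x\ \big|\ \{\bX_i\}_{i=1}^n\big]-\p\big[|\bS_n^N|_\infty\le x\big]\Big|\le n^{-c}.
\]
\end{theorem}

Theorem 3.2 of \citet{ZD} requires smoother curves and the condition $\theta_1<\min\{\phi,(1-\phi)/2\}\,q^2/[2(q+1)]$, which implies \eqref{bootdim} because $q/4<q/2-1$. Centering plays no role here if \eqref{var} is understood as a bound on variances. A uniformly bounded mean changes $|\bPhi_m|_\infty$ by at most $Cm^{-1/2}|N|$ with $N$ standard normal, and the proof tolerates such an error.

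\section*{Supplemental material}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of the results in Section \ref{sec2}}

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
(i) For points $u_0<\cdots<u_N$ of $U$, telescoping and the mean value theorem give
\[
\max_l|V(u_l)|^q\le|V(u_0)|^q+q\sum_{l=1}^N\big(|V(u_l)|^{q-1}+|V(u_{l-1})|^{q-1}\big)|V(u_l)-V(u_{l-1})| .
\]
By H\"older's inequality the $l$th summand has expectation at most $2A^qL(u_l-u_{l-1})$. This proves the claim for finite $U$. The case of an interval follows by monotone convergence.

(ii) Apply (i) to $V_j(u)-V_j(l/n)$ on $[(l-1)/n,l/n]$, with $A=Cn^{-1/2}$ and $L=n$, and sum over the $rn$ pairs $(j,l)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop2}]
Write $X=X_{i,j}(u)$ and $X^{(k)}=\E[X\mid\eta_{i-k+1},\ldots,\eta_i]$. If $X^*$ is computed with an independent copy of $\eta_{i-k}$, then
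\[
X^{(k+1)}-X^{(k)}=\E[X-X^*\mid\eta_{i-k},\ldots,\eta_i],
\]
and the $L^q$ norm of this variable is at most $\delta_{H_j}(k,q)$. Since $X^{(k)}\to X$ in $L^q$, we get
\begin{equation}\label{approx}
\|X-X^{(k)}\|_q\le\sum_{l\ge k}\delta_{H_j}(l,q)\le Ck^{1-\beta},\qquad k\ge1 .
\end{equation}
If $i$ is the $k$th element of $B$, then $\E[X\mid\eta_l,\ l\in B]=X^{(k)}$, because later innovations are independent of $\FF_i$. Hence $\|D_{B,a}\|_q\le C\sum_{k\ge1}k^{1-\beta}\le C$.

Now fix $j$ and regard the corresponding entries of $D_B$ and $Y_B$ as processes on the grid. Conditional expectation is a contraction of $L^q$. So by (A1) their increments are at most $2K|B||u-v|$ in $L^q$, and $\|Y_{B,a}\|_q\le K|B|$. Apply Proposition \ref{prop1}(i) with $(A,L)=(C,|B|)$ to $D_B$ and with $(A,L)=(2K|B|,1)$ to $Y_B$, and sum over $j$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop3}]
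Let $k<J$. Each $B\in\mathcal P_{k+1}$ is the union of two blocks $B',B''$ of $\mathcal P_k$, where we allow $B''=\emptyset$ with $Y_\emptyset=D_\emptyset=0$. Thus $R_k=\sum_{B\in\mathcal P_{k+1}}\xi_B$ with
\[
\sqrt n\,\xi_B=Y_B-Y_{B'}-Y_{B''}=D_{B'}+D_{B''}-D_B .
\]
By the first expression, $\xi_B$ is centered and depends only on the innovations in $B$, so the $\xi_B$ are independent. By the second expression and \eqref{defect}, $\|\xi_{B,a}\|_q\le Cn^{-1/2}$ and
\[
\sum_B\E|\xi_B|_\infty^q\le Crn^{-q/2}\sum_B|B|=Crn^{1-q/2}.
\]
The last term $R_J=n^{-1/2}D_{\{1,\ldots,n\}}$ is a single summand and obeys the same bounds. In all cases there are $\lceil2^{-k-1}n\rceil\le2^{1-k}n$ summands. Adding variances gives $\|R_{k,a}\|_2\le C2^{-k/2}$ and $\|W_{0,a}\|_2\le K$. The rest of \eqref{L2} follows by summing a geometric series.
\end{proof}

\subsection*{Proof of the results in Section \ref{sec3}}

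The two lemmas below hold in any dimension $d\ge2$. Recall that a centered Gaussian vector $Z$ in $\R^d$ satisfies
\begin{equation}\label{gmax}
\big\||Z|_\infty\big\|_q\le C\sqrt{\log d}\,\max_a\|Z_a\|_2 .
\end{equation}
Indeed, the left side is at most $d^{1/p}\sqrt p\max_a\|Z_a\|_2$ for $p=\max(q,\log d)$. For $\lambda\ge1$ we smooth the indicator of $\{\max_ax_a\le t\}$ by
\[
\psi_t(x)=\Big(1+\sum_{a=1}^de^{\lambda(x_a-t)}\Big)^{-1},\qquad\text{and we put}\qquad p_a(x)=e^{\lambda(x_a-t)}\psi_t(x).
\]
The numbers $\psi_t(x),p_1(x),\ldots,p_d(x)$ are positive and add up to one.

\begin{lemma}\label{lem1}
Let $W=\sum_b\xi_b$ be a finite sum of independent centered vectors in $\R^d$ with moments of order $q>2$, and let $Z$ be centered Gaussian with the covariance of $W$. Put $s=\min(q,3)$ and
\[
\ell=\lambda^q(\log d)^{q/2}\sum_b\Big(\max_a\E|\xi_{b,a}|^s+\E|\xi_b|_\infty^q\Big).
\]
Then for all $t\in\R$, with $C$ depending only on $q$,
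\begin{align}
|\E\psi_t(W)-\E\psi_t(Z)|&\le C\ell,\label{lind}\\
\p\big(\max_aW_a>t\big)&\le2d\exp\Big(\frac{\lambda^2}2\max_a\Var W_a-\lambda t\Big)+C\ell.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the difference between $\psi_t(x+y)$ and its second order Taylor polynomial at $x$. We have
\[
\psi_t(x+\tau y)=\frac{\psi_t(x)}{M(\tau)},\qquad M(\tau)=\psi_t(x)+\sum_ap_a(x)e^{\tau\lambda y_a}.
\]
Suppose that $|\lambda y|_\infty\le1$, and put $\mu=\sum_ap_a(x)|\lambda y_a|^3$. On $[0,1]$ we have $M\ge1/e$ and, by Jensen's inequality, $|M^{(k)}|\le e\mu^{k/3}$ for $k=1,2,3$. Therefore
\[
|(1/M)'''|=\big|-M'''/M^2+6M'M''/M^3-6(M')^3/M^4\big|\le C\mu ,
\]
and $|\rho(x,y)|\le C\mu$. If instead $|\lambda y|_\infty>1$, then $|\rho(x,y)|\le C|\lambda y|_\infty^2$, because $0<\psi_t<1$, $M(0)=1$ and $|M^{(k)}(0)|\le|\lambda y|_\infty^k$. In both cases
\begin{equation}\label{rem}
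|\rho(x,y)|\le C\lambda^q\Big(\sum_ap_a(x)|y_a|^s+|y|_\infty^q\Big).
\end{equation}

Take centered Gaussian vectors $\zeta_b$ with $\Cov\zeta_b=\Cov\xi_b$, independent of each other and of the $\xi_b$. Put $G_b=\sum_{b'<b}\zeta_{b'}+\sum_{b'>b}\xi_{b'}$, which is independent of $(\xi_b,\zeta_b)$. When $\xi_b$ is exchanged for $\zeta_b$, the Taylor polynomials at $G_b$ have the same expectation. Hence
\[
\E\psi_t(W)-\E\psi_t(Z)=\sum_b\E\big[\rho(G_b,\xi_b)-\rho(G_b,\zeta_b)\big].
\]
By \eqref{rem}, independence and $\sum_ap_a\le1$,
\[
\E|\rho(G_b,\xi_b)|\le C\lambda^q\Big(\max_a\E|\xi_{b,a}|^s+\E|\xi_b|_\infty^q\Big),
\]
and likewise for $\zeta_b$. Moreover $\E|\zeta_{b,a}|^s\le C\E|\xi_{b,a}|^s$, and $\E|\zeta_b|_\infty^q\le C(\log d)^{q/2}\E|\xi_b|_\infty^q$ by \eqref{gmax}. This proves \eqref{lind}.

Finally, $\p(\max_aW_a>t)\le2\E[1-\psi_t(W)]$ and $\E[1-\psi_t(Z)]\le\sum_a\E e^{\lambda(Z_a-t)}$. So \eqref{lind} implies \eqref{tail}.
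\end{proof}

\begin{lemma}\label{lem2}
Let $Z$ be centered Gaussian in $\R^d$ with $\min_a\Var Z_a\ge\sigma^2>0$. For every random variable $T$, every random vector $V$ in $\R^d$ and every $h\ge\lambda^{-1}\log(dn)$,
\begin{align*}
\sup_t|\p(T\le t)-\E\psi_t(Z)|\le{}&\sup_t|\E\psi_t(V)-\E\psi_t(Z)|\\
&+\p\big(|T-\max_aV_a|>h\big)+\frac1n+\frac{2h\,\E|Z|_\infty}{\sigma^2}.
\end{align*}
\end{lemma}

\begin{proof}
Since $de^{-\lambda h}\le1/n$, we have
\[
\one\{\max_ax_a\le t-h\}-1/n\le\psi_t(x)\le\one\{\max_ax_a\le t+h\}+1/n .
\]
With $\gamma=\p(|T-\max_aV_a|>h)+1/n$, it follows that
\[
\E\psi_{t-2h}(V)-\gamma\le\p(T\le t)\le\E\psi_{t+2h}(V)+\gamma .
\]
It remains to show that the derivative of $t\mapsto\E\psi_t(Z)$, which equals $\lambda\E[\psi_t(1-\psi_t)]$, is at most $\E|Z|_\infty/\sigma^2$. Here and below $\psi_t$ and $p_a$ are evaluated at $Z$.

Write $\sigma_a^2=\Var Z_a$ and note that $\partial_{a'}p_a=\lambda p_a(\one\{a=a'\}-p_{a'})$. Gaussian integration by parts gives
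\[
\E|Z|_\infty\ge\E\sum_aZ_ap_a=\lambda\E\Big[\sum_a\sigma_a^2p_a-\sum_{a,a'}\Cov(Z_a,Z_{a'})p_ap_{a'}\Big].
\]
By the Cauchy--Schwarz inequality the double sum is at most $(\sum_a\sigma_ap_a)^2\le(1-\psi_t)\sum_a\sigma_a^2p_a$. Hence $\E|Z|_\infty\ge\lambda\E[\psi_t\sum_a\sigma_a^2p_a]\ge\sigma^2\lambda\E[\psi_t(1-\psi_t)]$.
\end{proof}

In what follows $n$ is large and $d=2rn$, so that $\log d\le C\log n$. We call random variables $Q_n$ \emph{negligible} if $\p(|Q_n|>n^{-c})\le n^{-c}$ for some $c>0$ and all large $n$. By Markov's inequality this holds if a fixed moment of $|Q_n|$ is $O(n^{-c})$. The sum of two negligible sequences is negligible.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Put $\kappa=\min(1/2,\ q/2-1-\theta_1)>0$ and
\[
k_0=\Big\lfloor\frac{\kappa}{2q}\log_2n\Big\rfloor,\qquad\lambda=2^{k_0/2}\asymp n^{\kappa/(4q)},\qquad W=W_{k_0}.
\]
The blocks of $W$ have length at most $\lambda^2$. By \eqref{inner} and Proposition \ref{prop3}, Lemma \ref{lem1} applies to $W$ and to every $R_k$, in each case with
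\[
\ell\le C\lambda^{3q}(\log n)^{q/2}\big(n^{1-s/2}+rn^{1-q/2}\big)\le C(\log n)^{q/2}n^{-\kappa/4}.
\]

For $k\ge k_0$ we have $\lambda^2\Var R_{k,a}\le C$ by \eqref{L2}, so \eqref{tail} yields
\[
\p\big(|R_k|_\infty>\lambda^{-1}\log(dn)\big)\le C/n+C\ell .
\]
By \eqref{telescope} and a union bound over the $O(\log n)$ values of $k$, the variable $|\tilde\bS_n-W|_\infty$ is negligible. Next, enlarging the probability space if necessary, choose $Z$ such that $(\tilde\bS_n^N,Z)$ is centered Gaussian with the covariance of $(\tilde\bS_n,W)$. By \eqref{L2} and \eqref{gmax},
\[
\E|\tilde\bS_n^N-Z|_\infty\le C\lambda^{-1}\sqrt{\log n}.
\]
Proposition \ref{prop1}(ii) applies to $\bS_n$ by (A1) and the triangle inequality. It also applies to $\bS_n^N$, whose increments are Gaussian with the same variances. Consequently
\[
|\bS_n|_\infty-\max_aW_a\qquad\text{and}\qquad|\bS_n^N|_\infty-\max_aZ_a
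\]
are both negligible.

By \eqref{var} and \eqref{L2} we have $\delta/2\le\Var Z_a\le C$, and so $\E|Z|_\infty\le C\sqrt{\log n}$. Take $h=n^{-c}$ with $c$ small. Apply Lemma \ref{lem2} first to $(T,V)=(|\bS_n|_\infty,W)$, using \eqref{lind}, and then to $(T,V)=(|\bS_n^N|_\infty,Z)$. This shows that $\p(|\bS_n|_\infty\le t)$ and $\p(|\bS_n^N|_\infty\le t)$ both equal $\E\psi_t(Z)+O(n^{-c})$ uniformly in $t$, which proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
\emph{Moments of block sums.} Independent centered variables satisfy the Marcinkiewicz--Zygmund inequality $\|\sum_b\xi_b\|_q^2\le C\sum_b\|\xi_b\|_q^2$. Decompose the sum over a block $B$ as in \eqref{telescope} with $k=0$, and use this inequality instead of adding variances. This gives $\|\sum_{i\in B}X_{i,j}(u)\|_q\le C|B|^{1/2}$.

This bound and the first bound in \eqref{defect} use only that the scalar sequence $X_{i,j}(u)$ is centered, is bounded in $L^q$ and has dependence measures at most $Kk^{-\beta}$. By (A1) and the assumption on $H_j'$, the quotients $[X_{i,j}(u)-X_{i,j}(v)]/(u-v)$ have the same three properties. Proposition \ref{prop1}(i) therefore applies with $L=1$. Together with Jensen's inequality it gives
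\begin{equation}\label{better}
\E|D_B|_\infty^q+\E|\tilde\bS_n|_\infty^q\le Cr,\qquad\E|Y_B|_\infty^q\le Cr|B|^{q/2},\qquad\|Y_{B,a}\|_q\le C|B|^{1/2}.
\end{equation}

\emph{The conditional covariance.} Let $B_i=\{i,\ldots,i+m\}$ and
\[
U_i=m^{-1/2}Y_{B_i},\qquad e_i=m^{-1/2}D_{B_i}-(m/n)^{1/2}\tilde\bS_n .
\]
Given the data, $\tilde\bPhi_m$ is centered Gaussian, and its covariance $\hat\Sigma$ is the average of $(U_i+e_i)(U_i+e_i)^\top$ over $i\le n-m$. Let $\bar\Sigma$ be the average of $U_iU_i^\top$, and let $\Sigma=\Cov\tilde\bS_n$. We show in three steps that $|\hat\Sigma-\Sigma|_\infty$ is negligible.

First, put $\Gamma_k=\E\tilde\bX_0\tilde\bX_k^\top$. Since $\tilde\bX_0$ is independent of $\eta_1,\eta_2,\ldots$, \eqref{approx} gives $|\Gamma_k|_\infty\le C(1+|k|)^{1-\beta}$. The covariance of $|B|^{-1/2}\sum_{i\in B}\tilde\bX_i$ is $\sum_k(1-|k|/|B|)_+\Gamma_k$, which is therefore entrywise within $C|B|^{-c}$ of $\sum_k\Gamma_k$. Use this for $|B|=m+1$ and for $|B|=n$. In view of \eqref{defect} we obtain $|\E\bar\Sigma-\Sigma|_\infty\le Cm^{-c}$.

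Second, cut $\{1,\ldots,n-m\}$ into runs of length $m$, the last possibly shorter, and let $\xi_b$ be the contribution of the $b$th run to $\bar\Sigma-\E\bar\Sigma$. The $\xi_b$ with even $b$ are independent, and so are those with odd $b$. There are $O(n/m)$ of them. By \eqref{better}, their entries have $L^{q/2}$ norm at most $Cm/n$, and $\E|\xi_b|_\infty^{q/2}\le Cr(m/n)^{q/2}$. Apply \eqref{tail} to each of the two sums, in dimension $d^2$ and with $q/2$ in place of $q$. The variances are $O(m/n)$, and
\[
\ell\le C\lambda^{q/2}(\log n)^{q/4}\big\{m/n+r(m/n)^{q/2-1}\big\}.
\]
Let $\lambda$ be a small power of $n$ and $t=\lambda^{-1}\log(d^2n)$. By \eqref{bootdim}, $|\bar\Sigma-\E\bar\Sigma|_\infty$ is negligible.

Third, let $Q$ be the average of $|e_i|_\infty^2$. By \eqref{better}, $\E Q\le Cr^{2/q}(1/m+m/n)$, so $Q$ is negligible by \eqref{bootdim}. The Cauchy--Schwarz inequality gives $|\hat\Sigma-\bar\Sigma|_\infty\le2(|\bar\Sigma|_\infty Q)^{1/2}+Q$. This is negligible by the first two steps and $|\Sigma|_\infty\le C$.

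\emph{Conclusion.} For independent centered Gaussian vectors $Z$ and $Z'$, integration by parts gives
\[
\frac{d}{d\tau}\E\psi_t(Z^\tau)=\frac12\sum_{a,a'}(\Cov Z'-\Cov Z)_{aa'}\,\E\,\partial_a\partial_{a'}\psi_t(Z^\tau),\qquad Z^\tau=\sqrt\tau Z'+\sqrt{1-\tau}Z .
\]
Here $\partial_a\partial_{a'}\psi_t=\lambda^2\psi_tp_a(2p_{a'}-\one\{a=a'\})$, and the absolute values of these derivatives add up to at most $3\lambda^2$. Hence
\[
\sup_t\big|\E[\psi_t(\tilde\bPhi_m)\mid\{\bX_i\}_{i=1}^n]-\E\psi_t(\tilde\bS_n^N)\big|\le\tfrac32\lambda^2|\hat\Sigma-\Sigma|_\infty ,
\]
which is negligible if we now choose $\lambda$ to be a sufficiently small power of $n$.

By conditional normality, Minkowski's inequality and (A1), the increments of the components of $\bPhi_m$ are at most $C\sqrt m\,|u-v|$ in $L^q$. So $|\bPhi_m|_\infty-|\tilde\bPhi_m|_\infty$ is negligible by Proposition \ref{prop1}(ii). By Markov's inequality, outside an event of probability $n^{-c}$, its conditional probability of exceeding $n^{-c}$ is at most $n^{-c}$. Finally, apply Lemma \ref{lem2} with $Z=\tilde\bS_n^N$, $\sigma^2=\delta$ and $h=n^{-c}$ for small $c$, first to $(|\bPhi_m|_\infty,\tilde\bPhi_m)$ conditionally on the data and then to $(|\bS_n^N|_\infty,\tilde\bS_n^N)$. The assertion follows.
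\end{proof}

\end{document}
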